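\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\triangleright}
\newcommand{\Ker}{\operatorname{Ker}}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\bf A short proof of the characterization of nondegenerate
set-theoretical solutions to the Quantum Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Soloviev's bijective 1-cocycle
theorem and of his correspondence between nondegenerate braided sets and
faithful bijective cocycle 7-tuples. The derived structure group is made to
act transitively on the structure group, and the orbit map of this action
is the inverse of the cocycle.
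\end{abstract}

\section{Introduction}

This paper concerns permutations $R$ of $X\times X$, for a nonempty set
$X$, that satisfy the Quantum Yang-Baxter equation
$$
R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}.
$$
Their study was proposed by Drinfeld \cite{Dr}. Etingof, Schedler and
Soloviev \cite{ESS} described the nondegenerate unitary solutions by means
of bijective 1-cocycles. Lu, Yan and Zhu \cite{LYZ} and Soloviev \cite{So}
then removed the unitarity assumption. The main result of \cite{So} has two
parts. First, there is a bijective 1-cocycle $\pi$ from the structure group
$G_X$ of a nondegenerate solution to its derived structure group $A_X$
(\cite{So}, Th.~2.5). Second, nondegenerate solutions correspond
bijectively to faithful bijective cocycle 7-tuples (\cite{So}, Th.~2.7).
We prove both parts from the definitions, as Theorems \ref{cocycle} and
\ref{corr}. The set $X$ may be infinite and need not embed in $G_X$.

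The difficulty is the bijectivity of $\pi$, and it comes from the inverses
of the generators. The analogue for monoids is easy (see \cite{JKV},
Prop.~1.4), but the monoids need not embed in the groups. The earlier
proofs known to us all compute with words in the generators and their
inverses. In \cite{ESS}, $\pi^{-1}$ is defined by induction on length, and
consistency is checked for each combination of signs. In \cite{So}, it is
defined recursively on a free group and shown to respect cancellation and
then the relators; this requires a lemma on elements of $X$ with equal
images in $G_X$. In \cite{LYZ}, the solution itself is extended to formal
inverses, to words, and finally to $G_X$. The later accounts \cite{GV} and
\cite{Ba}, in the language of skew braces, quote the theorem from these
sources.

Our proof uses the maps
$$
L_x:G_X\to G_X,\qquad L_x(g)=(g*x)\,g\qquad (x\in X),
$$
where $*$ is the standard action of $G_X$ on $X$. They are permutations
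because the diagonal map $x\mapsto x*x$ is one, and they satisfy the
defining relations of $A_X$. So $A_X$ acts on $G_X$. The action is
transitive, and $\pi$ carries it to the left regular action. Hence $\pi$ is
bijective. The only relation to be checked is between positive words of
length two, so the recursion, the sign cases and the descent from a free
group all disappear. The diagonal map also shortens the second part: it
replaces the computations in Lemmas 2 and 3 of \cite{So}, which express the
action given by the first component of the solution through the cocycle.

The ingredients have earlier sources. The expression $(g*x)g$ is the
recursion step of \cite{ESS} and \cite{So}. Replacing an argument about
words by a permutation action is van der Waerden's device \cite{vdW}. Our
Lemmas \ref{axioms} and \ref{diag} are known; they are attributed below and
proved in full. The use of the diagonal map in Lemma \ref{tuple} follows
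the unitary case (\cite{ESS}, proof of Th.~2.9), and the quotient in
Theorem \ref{corr} is the usual one (\cite{So}, Th.~2.6; see also
\cite{GV}, \cite{Ba}). Our contribution is to construct the action of $A_X$
on $G_X$ first and to deduce bijectivity from it.

\section{Structure groups}
\subsection{The groups and their actions}

Consider a map $S:X\times X\to X\times X$ and write
$S(x,y)=(x\circ y,f_y(x))$. Put $S_1=S\times id$ and $S_2=id\times S$. The
map $R(x,y)=(f_y(x),x\circ y)$ satisfies the Yang-Baxter equation exactly
when
\begin{equation}\label{braid}
S_1S_2S_1=S_2S_1S_2 .
\end{equation}

\begin{definition}
The pair $(X,S)$ is a nondegenerate braided set, or briefly a solution, if
$S$ is bijective, (\ref{braid}) holds, and all the maps $f_y$ and
$y\mapsto x\circ y$ are bijective.
\end{definition}

Whenever all $f_y$ are bijective, we put $y*x=f_y^{-1}(x)$ and define
$x\tr y$ by
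\begin{equation}\label{S}
S(y*x,\;y)=\bigl(x*(x\tr y),\;x\bigr).
\end{equation}
The element $x\tr y$ is called $\phi(y,x)$ in \cite{So}. Conversely, any
two operations $*$, $\tr$ such that all maps $x\mapsto y*x$ are bijective
define a map $S$ by (\ref{S}). This $S$ is bijective if and only if all
maps $y\mapsto x\tr y$ are.

\begin{definition}
The structure group $G_X$ has generators $X$ and relations $xy=uv$ for
$S(x,y)=(u,v)$, that is,
\begin{equation}\label{G}
(y*x)\,y=\bigl(x*(x\tr y)\bigr)\,x\qquad(x,y\in X).
\end{equation}
The derived structure group $(A_X,\bullet)$ has generators $X$ and
relations
\begin{equation}\label{A}
x\bullet y=(x\tr y)\bullet x\qquad(x,y\in X).
\end{equation}
\end{definition}
We use the same letter for an element of $X$ and for its images in these
groups.

\begin{lemma}[cf. \cite{So}, Th.~2.3 and \cite{Fa}, Section 1]\label{axioms}
Let all $f_y$ be bijective. Then (\ref{braid}) holds if and only if, for
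all $x,y,z\in X$,

(i) $x*(y*z)=u*(v*z)$, where $S(x,y)=(u,v)$;

(ii) $z*(x\tr y)=(z*x)\tr(z*y)$;

(iii) $x\tr(y\tr z)=(x\tr y)\tr(x\tr z)$.
\end{lemma}
\begin{pf}
At $(z,x,y)$ the two sides of (\ref{braid}) have last components
$f_yf_x(z)$ and $f_vf_u(z)$. Their equality for all $z$ is (i), so we may
assume (i). Every element of $X^3$ can be written uniquely as
$$
[x,y,z]=\bigl((z*y)*(z*x),\;z*y,\;z\bigr).
$$
Define $x\tr_z y$ by $z*(x\tr_z y)=(z*x)\tr(z*y)$. Then (\ref{S}) gives
$$
S_1[x,y,z]=[x\tr_z y,\,x,\,z],\qquad S_2[x,y,z]=[x,\,y\tr z,\,y],
$$
where (i) is used in the first component of the second formula. Therefore
\begin{align*}
S_1S_2S_1[x,y,z]&=[(x\tr_z y)\tr_x(x\tr z),\;x\tr_z y,\;x],\\
S_2S_1S_2[x,y,z]&=[x\tr_y(y\tr z),\;x\tr y,\;x].
\end{align*}
The middle entries agree identically if and only if (ii) holds. In that
case the subscripts can be erased, and equality of the first entries is
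(iii).
\end{pf}

Suppose these conditions hold. By (i), $*$ extends to a left action of
$G_X$ on $X$. By (ii), this action preserves $\tr$. It therefore permutes
the relations (\ref{A}) and induces an action of $G_X$ on $A_X$ by
automorphisms, also written $*$.

The diagonal map $T:X\to X$ is defined by $T(y)=y*y$. For unitary solutions
the next lemma is Prop.~2.2 of \cite{ESS}. For part (ii) in the non-unitary
case see \cite{LV} and \cite{Ru}. Versions of the computations below appear
in \cite{Fa}, Section 2.1 and \cite{JP}, Section 3.

\begin{lemma}\label{diag}
Suppose that (\ref{braid}) holds and all $f_y$ are bijective.

(i) $T(x\circ y)=x*(x\tr T(y))$ for all $x,y\in X$.

(ii) If all maps $y\mapsto x\circ y$ are bijective, then $T$ is bijective.
\end{lemma}
\begin{pf}
(i) Let $S(x,y)=(u,v)$, so that $x=y*v$ and $u=v*(v\tr y)$. By Lemma
\ref{axioms},
$$
T(u)=u*(v*(v\tr y))=x*(y*(v\tr y))=x*(x\tr T(y)).
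$$

(ii) If $T(y)=x$, then (\ref{S}) and Lemma \ref{axioms}(ii) give
$x\circ y=y*(y\tr y)=x\tr x$. So $x$ determines $y$, and $T$ is injective.
Now let $x$ be arbitrary, choose $z$ with $x\circ z=x$, and write
$S(x,z)=(x,y)$. Then $xz=xy$ in $G_X$, so $y$ and $z$ act on $X$ in the
same way. Hence $T(y)=z*y=x$.
\end{pf}

\subsection{Bijective 1-cocycle}

\begin{definition}
Let $*$ be an action of a group $G$ on a group $(A,\bullet)$ by
automorphisms. A 1-cocycle is a map $\pi:G\to A$ such that
\begin{equation}\label{coc}
\pi(gh)=(h^{-1}*\pi(g))\bullet\pi(h)\qquad(g,h\in G).
\end{equation}
\end{definition}
Equivalently, $g\mapsto(g,\pi(g))$ is a homomorphism to the semidirect
product $G\ltimes A$, in which $(g,a)(h,b)=(gh,(h^{-1}*a)\bullet b)$. In
particular $\pi(1)=1$, and a 1-cocycle is determined by its values on
generators.

\begin{theorem}[\cite{So}, Th.~2.5]\label{cocycle}
Let $(X,S)$ be a solution. There is exactly one 1-cocycle $\pi:G_X\to A_X$
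with $\pi(x)=x$ for all $x\in X$, and it is bijective.
\end{theorem}
\begin{pf}

{\bf The cocycle.} Put $s(x)=(x,x)\in G_X\ltimes A_X$. Then
$$
s(y*x)\,s(y)=\bigl((y*x)y,\;x\bullet y\bigr).
$$
By (\ref{G}) and (\ref{A}), the right side does not change when $(x,y)$ is
replaced by $(x\tr y,x)$. So $s$ respects (\ref{G}) and extends to a
homomorphism $g\mapsto(g,\pi(g))$. This defines $\pi$, which is unique
because $X$ generates $G_X$.

\smallskip
{\bf An action of $A_X$ on $G_X$.} For $x\in X$ and $g\in G_X$ put
$$
L_x(g)=(g*x)\,g .
$$
Each $L_x$ is a permutation of $G_X$. Indeed, given $h\in G_X$, let $y$ be
the unique element of $X$ with $T(y)=h*x$ (Lemma \ref{diag}). If
$L_x(g)=h$, then $T(g*x)=h*x$, so $g*x=y$ and $g=y^{-1}h$. Conversely,
$g=y^{-1}h$ satisfies $g*x=y^{-1}*(y*y)=y$, so $L_x(g)=h$.

For any $x,y\in X$ and $g\in G_X$, write $x'=g*x$ and $y'=g*y$. Since
$g*(x\tr y)=x'\tr y'$, relation (\ref{G}) gives
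$$
L_xL_y(g)=(y'*x')\,y'g=\bigl(x'*(x'\tr y')\bigr)\,x'g=L_{x\tr y}L_x(g).
$$
These are the relations (\ref{A}). Hence $x\mapsto L_x$ extends to an
action $a\mapsto L_a$ of $A_X$ on the set $G_X$.

\smallskip
{\bf Bijectivity.} By (\ref{coc}), $\pi(L_x(g))=x\bullet\pi(g)$. Thus $\pi$
intertwines our action with left multiplication in $A_X$, and
$$
\pi(L_a(1))=a\qquad(a\in A_X).
$$
For all $g\in G_X$ and $y\in X$, the element $yg=L_{g^{-1}*y}(g)$ lies in
the same orbit as $g$. Since $X$ generates $G_X$, there is only one orbit.
So the map $a\mapsto L_a(1)$ is onto and has $\pi$ as a left inverse. Both
maps are therefore bijective.
\end{pf}

\noindent\underline{Remark.} The maps $L_x$ are indexed by $X$ itself, and
$g*x$ is computed in $X$. This is why we never need to know which elements
of $X$ become equal in $G_X$ or $A_X$.

\subsection{Bijective cocycle 7-tuples}

\begin{definition}[\cite{So}]
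A bijective cocycle 7-tuple consists of groups $G$ and $A$, a nonempty set
$X$, an action $*$ of $G$ on $A$ by automorphisms, an action of
$G\ltimes A$ on $X$, a bijective 1-cocycle $\bar\pi:G\to A$, and a
$G\ltimes A$-equivariant map $\psi:X\to A$. Here $G\ltimes A$ acts on its
normal subgroup $A$ by conjugation.
\end{definition}
Write $g*x$ and $a\tr x$ for the actions of $G$ and $A$ on $X$. The
conditions on these two actions and on $\psi$ amount to
\begin{equation}\label{eq}
\begin{gathered}
g*(a\tr x)=(g*a)\tr(g*x),\\
\psi(g*x)=g*\psi(x),\qquad \psi(a\tr x)=a\bullet\psi(x)\bullet a^{-1}.
\end{gathered}
\end{equation}
Put $\bar x=\bar\pi^{-1}(\psi(x))\in G$. Define two operations on $X$ by
$x*y=\bar x*y$ and $x\tr y=\psi(x)\tr y$, and define $S$ by (\ref{S}). This
is the map that \cite{So} attaches to the 7-tuple.

\begin{lemma}\label{tuple}
$(X,S)$ is a solution. The elements $\bar x$ satisfy (\ref{G}), and the
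elements $\psi(x)$ satisfy (\ref{A}).
\end{lemma}
\begin{pf}
The last identity in (\ref{eq}) shows that the $\psi(x)$ satisfy (\ref{A}).
The second identity and (\ref{coc}) give
$$
\bar\pi(\overline{y*x}\;\bar y)=\psi(x)\bullet\psi(y).
$$
The right side does not change when $(x,y)$ is replaced by $(x\tr y,x)$. As
$\bar\pi$ is injective, the $\bar x$ satisfy (\ref{G}). These two sets of
relations imply conditions (iii) and (i) of Lemma \ref{axioms}, and
condition (ii) follows from the first two identities in (\ref{eq}). So
(\ref{braid}) holds. The maps $f_y$ and $S$ are bijective because $*$ and
$\tr$ come from group actions.

By Lemma \ref{diag}(i), the maps $y\mapsto x\circ y$ will be bijective once
$T$ is. Applying (\ref{coc}) to $gg^{-1}=1$ gives
$g*\bar\pi(g)=\bar\pi(g^{-1})^{-1}$. Hence for each $x\in X$ there is a
unique $g\in G$ with $g*\bar\pi(g)=\psi(x)$. If $T(y)=x$, applying $\psi$
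gives $\bar y*\bar\pi(\bar y)=\psi(x)$, so $\bar y=g$ and $y=g^{-1}*x$.
Conversely, $y=g^{-1}*x$ has $\psi(y)=\bar\pi(g)$, so $\bar y=g$ and
$T(y)=x$.
\end{pf}

The homomorphism $g\mapsto(g,\bar\pi(g))$ gives a second action of $G$ on
$X$, namely
$$
g\diamond x=g*(\bar\pi(g)\tr x).
$$

\begin{definition}[\cite{So}]
A 7-tuple is faithful if the elements $\bar x$ generate $G$ and the kernels
of the actions $*$ and $\diamond$ of $G$ on $X$ have trivial intersection.
\end{definition}
We identify two 7-tuples on $X$ if there are isomorphisms between their
groups which, together with $id_X$, preserve all the data.

\begin{theorem}[\cite{So}, Th.~2.7]\label{corr}
Every solution $(X,S)$ arises by Lemma \ref{tuple} from exactly one
faithful bijective cocycle 7-tuple. Thus solutions and faithful 7-tuples
are in 1-1 correspondence.
\end{theorem}
\begin{pf}

{\bf Existence.} The maps $y\mapsto x\tr y$ are bijective, so by Lemma
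\ref{axioms}(iii) they define an action of $A_X$ on $X$. Take for $\psi$
the natural map $X\to A_X$. The second identity in (\ref{eq}) holds by
definition. The other two hold when $a$ is a generator, hence for all
$a\in A_X$. By Theorem \ref{cocycle} we obtain a 7-tuple with groups $G_X$,
$A_X$ and cocycle $\pi$, and its solution is $(X,S)$.

Let $\Gamma\subset G_X$ be the intersection of the kernels of $*$ and
$\diamond$ on $X$; it is a normal subgroup. If $\gamma\in\Gamma$, then both
$\gamma$ and $\pi(\gamma)$ fix $X$ pointwise. So $\gamma$ acts trivially on
$A_X$, and $\pi(\gamma)$ is central in $A_X$ by (\ref{eq}). For $g\in G_X$,
formula (\ref{coc}) now gives
\begin{gather*}
\pi(g\gamma)=\pi(g)\bullet\pi(\gamma),\\
(g^{-1}*\pi(\gamma))\bullet\pi(g)=\pi(\gamma g)
=\pi(g)\bullet\pi(g^{-1}\gamma g).
\end{gather*}
By the first line, $\pi(\Gamma)$ is a central subgroup and $\pi$ maps the
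cosets of $\Gamma$ onto those of $\pi(\Gamma)$. By the second,
$g^{-1}*\pi(\gamma)=\pi(g^{-1}\gamma g)$, so $\pi(\Gamma)$ is
$G_X$-invariant. All the data therefore pass to $G_X/\Gamma$ and
$A_X/\pi(\Gamma)$. The resulting 7-tuple is faithful and has the same
solution.

\smallskip
{\bf Uniqueness.} Take any faithful 7-tuple with solution $(X,S)$, and
denote its data by $G,A,\bar\pi,\psi$. By Lemma \ref{tuple} there are
homomorphisms $Q:G_X\to G$ and $P:A_X\to A$ with $Q(x)=\bar x$ and
$P(x)=\psi(x)$. The identities
$$
Q(g)*x=g*x,\qquad P(a)\tr x=a\tr x,\qquad P(g*a)=Q(g)*P(a)
$$
hold on generators, hence for all $g\in G_X$ and $a\in A_X$. It follows
that $P\pi$ and $\bar\pi Q$ are 1-cocycles $G_X\to A$ for the action
through $Q$. They agree on $X$, so
$$
P\pi=\bar\pi Q .
$$
Consequently $Q(g)\diamond x=g\diamond x$ as well. Faithfulness now says
that $Q$ is onto and $\Ker Q=\Gamma$. Since $\pi$ and $\bar\pi$ are
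bijective, $P$ is onto and $\Ker P=\pi(\Gamma)$. Thus $Q$ and $P$ identify
the 7-tuple constructed above with the given one.
\end{pf}

\end{document}
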